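# Subthreshold solutions of superlinear heat equations without convexity or symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quittner and Souplet proved that solutions of $u_t-\Delta u=f(u)$ lying below the threshold between global existence and blow-up are bounded. They assume that $f\ge0$ is convex and, in $\mathbb R^n$, that the threshold datum is radially nonincreasing with $f(u_0^*)\in L^1$. We replace convexity and positivity by monotonicity of $f(s)/s$, with no upper growth restriction, and obtain estimates that do not depend on the size of the data. We also remove the symmetry assumption: for compactly supported data in general, and under a sharp tail condition when $f$ is convex.

## 1. Introduction

Let $\Omega$ be a smooth bounded domain or $\mathbb R^n$, and consider
$$u_t-\Delta u=f(u)\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0 .$$
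All data are bounded and nonnegative, and $T(u_0)$ is the maximal existence time. The solutions with data $u_0,v_0,w_0,u_0^*$ are denoted by $u,v,w,u^*$. Put
$$\Lambda(u_0)=\sup\{\lambda\ge0:\ T(\lambda u_0)=\infty\}.$$
A datum, or its solution, is *global* if $T=\infty$, and *strictly global* if $\Lambda>1$. Following [QS], $u^*$ is

- an *$\varepsilon$-threshold* if $\Lambda(u_0^*)=1$;
- an *$\varepsilon f$-threshold* if, for all $\varepsilon>0$, data $u_0\ge u_0^*+\varepsilon f(u_0^*)$ blow up and data with $u_0+\varepsilon f(u_0)\le u_0^*$ are global;
- a *threshold* if, among data $u_0\not\equiv u_0^*$, those above $u_0^*$ blow up and those below are global.

A *subthreshold* of an $\varepsilon$-threshold $u^*$ is a solution with datum $v_0\le u_0^*$, $v_0\not\equiv u_0^*$.

### Previous results

The best general results I know of are those of Quittner and Souplet [QS]. They assume

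**(C)** $f\in C^1[0,\infty)\cap C^2(0,\infty)$ is convex, $f\ge0$, $f(0)=0$, and $\int^\infty ds/f(s)<\infty$.

For bounded $\Omega$, they prove that subthresholds are bounded, and decay if $f$ is strictly convex, and that global unbounded solutions are thresholds [QS, Theorem 1].

For $\Omega=\mathbb R^n$, they prove boundedness when $v_0+\varepsilon f(v_0)\le u_0^*$, and that global unbounded solutions are $\varepsilon f$-thresholds. Moreover, an $\varepsilon f$-threshold is a threshold with bounded subthresholds [QS, Theorem 2(iii)] if

**(R)** $u_0^*$ is radial and radially nonincreasing, and $f(u_0^*)\in L^1$.

This last result rests on the zero-number arguments of [Q1]. Nonconvex $f$ are treated in [QS, Theorem 4] only for Sobolev-critical growth and finite-energy data, under an Ambrosetti–Rabinowitz condition.

Other results concern special classes of $f$. For $f=u^p$ with $(n-2)p<n+2$, all global solutions in $\mathbb R^n$ satisfy $u\le C(n,p)t^{-1/(p-1)}$ [Q2]. See [Kw, PQ] for decay rates below the threshold, and [S] for supercritical powers. Poláčik [P] obtains sharp thresholds for compactly supported data when $f'(0)<0$.

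### New results

Our standing assumption is

**(H)** $f$ is locally Lipschitz on $[0,\infty)$ with $f(0)=0$; the function $g(s)=f(s)/s$ is nondecreasing, and positive for large $s$; and $\int^\infty ds/f(s)<\infty$.

Thus $f$ may change sign and grow arbitrarily fast, and $g$ may alternate between plateaus and steep rises. Put $g(0)=g(0+)$ and $a=\max(0,-g(0))$.

**Theorem A.** *Assume (H). Let $\kappa>1$, $v_0\not\equiv0$ and $T(\kappa v_0)=\infty$.*

*(a) If $\Omega=\mathbb R^n$, there is $C=C(n,\kappa)$, independent of $f$ and $v_0$, such that*
$$g\big(\|v(t)\|_\infty/C\big)\le C(a+1/t),\qquad t>0 .$$

*(b) If $\Omega$ is bounded, then $\|v(t)\|_\infty\le C(\Omega,f,\kappa)\,(1+t^{-(n+1)/2})$ for $t>0$.*

*(c) In both cases $v$ is bounded, so every global unbounded solution is an $\varepsilon$-threshold. Moreover $\|v(t)\|_\infty\to0$ if $g$ is strictly increasing, or if $\Omega=\mathbb R^n$ and $f>0$ on $(0,\infty)$.*

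**Theorem B.** *Assume (H), and let $u^*$ be an $\varepsilon$-threshold, for instance a global unbounded solution. Suppose one of the following holds:*

*(i) $\Omega$ is bounded;*

*(ii) $\Omega=\mathbb R^n$ and $u_0^*$ has compact support;*

*(iii) $\Omega=\mathbb R^n$, $f$ is convex, and*
$$\Lambda(u_0^*\mathbf 1_{|x|>R})>1\quad\text{for some }R.\tag{T}$$

*Then $u^*$ is a threshold, and every subthreshold is strictly global, so that Theorem A applies to it. For convex $f$, (T) holds whenever $u_0^*\in L^1$.*

Condition (T) is also necessary for all subthresholds to be strictly global, since $u_0^*\mathbf 1_{|x|>R}$ is the datum of a subthreshold for large $R$. A weaker tail condition suffices for boundedness.

**Theorem C.** *Assume (C) and $\Omega=\mathbb R^n$. Let $u^*$ be an $\varepsilon$-threshold such that*
$$\Lambda\big(u_0^*\mathbf 1_{|x|>R}+\delta f(u_0^*)+\delta e^{-|x|}\big)\ge1\quad\text{for some }R,\delta>0.\tag{Tf}$$
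*Then every subthreshold is global and bounded. If $u^*$ is an $\varepsilon f$-threshold, it is a threshold. Every $\varepsilon f$-threshold satisfying (R) satisfies (Tf).*

Theorems A–C contain Theorems 1, 2(iii) and 4 of [QS]. For nonconvex $f$ and data in $\mathbb R^n$ without compact support, only Theorem A is claimed.

Now let $f=u^p$, $p>1+2/n$, $\Omega=\mathbb R^n$ and $q_c=n(p-1)/2$. By [Q1, Theorem 1] there is $L^*>0$ such that data below $L^*|x|^{-2/(p-1)}$ are global, while data with $\liminf_{|x|\to\infty}|x|^{2/(p-1)}u_0>L^*$ blow up.

**Corollary D.** *(a) Let $u^*$ be an $\varepsilon$-threshold with*
$$u_0^*\in L^{q_c}\qquad\text{or}\qquad\limsup_{|x|\to\infty}|x|^{2/(p-1)}u_0^*(x)<L^*.$$
*Then $u^*$ is a threshold, and each subthreshold satisfies $v\le C_vt^{-1/(p-1)}$. If also $v_0\in L^q$ with $1\le q<q_c$, then $e^{t\Delta}v_0\le v(t)\le C_ve^{t\Delta}v_0$.*

*(b) The statement "every $\varepsilon f$-threshold with $f(u_0^*)\in L^1$ is a threshold" holds without symmetry if and only if $(n-2)p\ge n$.*

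The constant $L^*$ is optimal: the ordered data $\min(k,L^*|x|^{-2/(p-1)})$, $k>0$, give $\varepsilon$-thresholds that are not thresholds.

**Method.** As in [QS], we show that the larger solution dominates a superlinear function of the smaller one. Under (H), the pointwise subsolution argument fails on the plateaus of $g$. We show instead that the heat kernel gives definite mass to the region where $v$ lies at a level across which $g$ increases. Symmetry is replaced by a time shift in B(ii), and by convexity of the set of global data in B(iii).

## 2. Preliminaries

Let $\gamma=g+a$, which is continuous, nonnegative and nondecreasing. Let $P_t=e^{-at}e^{t\Delta}$, with Dirichlet conditions and kernel $K(t,x,y)$. The equation reads $u_t-\Delta u+au=\gamma(u)u$.

If $u$ is a solution, then $\lambda u$ is a subsolution for $\lambda\ge1$ and a supersolution for $0\le\lambda\le1$.

The difference of two solutions that are bounded on $[0,t_1]$ solves a linear equation with bounded potential. Hence, if $u_0-v_0\ge\phi_1-\phi_2$ with $\phi_i\ge0$, then on $[0,t_1]$
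$$C^{-1}e^{t\Delta}\phi_1-Ce^{t\Delta}\phi_2\le u-v\le Ce^{t\Delta}|u_0-v_0|.\tag{2.1}$$
In particular $u$ is comparable to $e^{t\Delta}u_0$ there.

For a bounded domain $D$, let $(\lambda_D,\varphi_D)$ be the first Dirichlet eigenpair, with $\int\varphi_D=1$. The next lemma is Kaplan's argument [K].

**Lemma 1.** *Let $u$ be global. Let $D\subset\Omega$ be a ball, or $D=\Omega$ if $\Omega$ is bounded. Put $m(t)=\int_Du(t)\varphi_D$ and $\Phi(s)=\int_0^s\gamma$. Then $\Phi(m)\le(\lambda_D+a)m$ for all $t$. Consequently, when $m>0$,*
$$(1-\theta)\gamma(\theta m)\le\lambda_D+a,\qquad0<\theta<1.\tag{2.2}$$

*Proof.* The function $\Phi$ is convex, and $(1-\theta)s\gamma(\theta s)\le\Phi(s)\le s\gamma(s)$. Green's formula and Jensen's inequality give $m'\ge\Phi(m)-(\lambda_D+a)m$. Since $\Phi(s)/s$ is nondecreasing, failure of the claim at one time gives $m'\ge c\Phi(m)$ at all later times. As $\Phi(s)\ge f(s/2)$, this forces blow-up. ∎

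In particular $\Lambda(u_0)<\infty$ if $u_0\not\equiv0$.

## 3. An occupation estimate

In this section and the next, $v_0\not\equiv0$ and $u$ is the global solution with datum $\kappa v_0$. Thus $u\ge\kappa v>0$. Unless stated otherwise, positive constants $c,C,c_i,C_i$ depend only on $n,\kappa,\Omega$. Put
$$\nu=\tfrac{n+1}2,\qquad A=\nu+3,\qquad L_0=e^{4A+\nu}.$$
Let $\omega=1$ if $\Omega$ is bounded, and $\omega=0$ otherwise.

Fix $(x,t)$ with $t>0$, and set
$$N=v(x,t),\qquad\mathcal R=\Omega\times(t/2,t),\qquad d\Gamma=K(t-s,x,y)\,dy\,ds\ \text{ on }\Omega\times(0,t).$$
Add to $\Omega\times(0,t)$ an extra point $*$, representing the initial datum. By Duhamel's formula,
$$d\mu=N^{-1}\gamma(v)v\,d\Gamma,\qquad\mu(\{*\})=N^{-1}P_tv_0(x)$$
defines a probability measure. Sets defined by conditions on $v$ exclude $*$. We have
$$\mu(\mathcal R^c)=N^{-1}P_{t/2}v(t/2)(x),\qquad\mu(\{v\le k\})\le k/N\quad(k>0).\tag{3.1}$$

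The identity is the semigroup property. For the inequality, take a smooth, concave, nondecreasing $\beta$ with $\beta(s)=s$ on $[0,k]$ and $\beta\le k+\eta$. Then
$$(\partial_t-\Delta+a)\beta(v)\ge\beta'(v)\gamma(v)v,$$
so $\int_{\{v\le k\}}\gamma(v)v\,d\Gamma\le k+\eta$. Let $\eta\to0$.

Put $S=\mathcal R\cap\{N/4\le v<L_0N\}$.

**Lemma 2.** *There are $C_0,C,c$ such that, if $\mu(S)\ge1/4$ and $\gamma(N/4)\ge C_0(a+\omega)$, then:*

*(i) at some point of $\mathcal R$ we have $v\ge N/8$ and $u\le CN$;*

*(ii)* $\displaystyle\int_{\mathcal R\cap\{v\ge cN\}}\big(\gamma(\kappa v)-\gamma(v)\big)v\,d\Gamma\ge cN.$

*Proof.* Let $\sigma=\kappa^{1/4}$ and $\delta=(1-1/\sigma)/4$.

**Step 1: a large set on which heat averages of $v$ are large.** Cover $[N/4,L_0N)$ by a bounded number of intervals $[\ell,\sigma\ell)$ with $N/4\le\ell<L_0N$. For one of them, $\mu(\mathcal R\cap\{\ell\le v<\sigma\ell\})\ge c$. Put $G=\gamma(\sigma\ell)$. Then $G>0$ and, for some $c_1\le1$,
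$$\Gamma(\mathcal R\cap\{v\ge\ell\})\ge c_1/G.$$

All radii below are fixed multiples of $G^{-1/2}$, and $G\ge\gamma(N/4)$. By choosing $C_0$ last, we may therefore assume that $a/G$ is as small as needed. If $\Omega$ is bounded, we may assume the same of these radii.

Let $h=\delta c_1/(4G)$. Since $\Gamma(\mathcal R)\le t/2$, we have $h<t/2$. The function $V=\min(v,\ell)$ satisfies $V(s)\ge P_\tau V(s-\tau)$. With $q(s)=P_{t-s}V(s)(x)\in[0,\ell]$,
$$\int_{\{s>t/2+h\}}\big(V(s)-P_hV(s-h)\big)\,d\Gamma=\int_{t/2+h}^t\big(q(s)-q(s-h)\big)\,ds\le h\ell .$$
Define
$$E=\{(y,s):\ t/2+h<s<t,\ \ P_hV(s-h)(y)\ge(1-\delta)\ell\}.$$
The first integrand is nonnegative, and is at least $\delta\ell$ on $\{v\ge\ell\}\setminus E$. A time slab of length $h$ has $\Gamma$-measure at most $h$. Hence
$$\Gamma(E)\ge c_1/G-h-h/\delta\ge c_1/(2G).\tag{3.2}$$

**Step 2: geometry near a point $(y,s)\in E$.** For $\tau\le h$ we have the standard estimates
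$$\sqrt\tau\,\|\nabla P_\tau\phi\|_\infty+\tau\|\partial_\tau P_\tau\phi\|_\infty\le C\|\phi\|_\infty .$$
Apply them to $\phi=V(s-h)$, and recall that $P_\tau\phi=0$ on $\partial\Omega$. For $\rho=c_2\sqrt h$ with $c_2$ small, we obtain $B(y,2\rho)\subset\Omega$ and
$$v\ge(1-2\delta)\ell\ge\ell/2\quad\text{on }B(y,\rho)\times[s-\rho^2,s].\tag{3.3}$$

Given a constant $\eta\in(0,1)$, let $r\ge\rho$ be the radius of a ball with first eigenvalue $\eta G$. There is a ball $D_\eta=B(y',r)$ with
$$B(y,\rho)\subset D_\eta\subset B(y',r+\rho)\subset\Omega .$$
Indeed, take $y'=y$ if $\operatorname{dist}(y,\partial\Omega)\ge r+\rho$. Otherwise move $y$ along the inner normal to distance $r+\rho$ from $\partial\Omega$, and use the uniform interior ball condition. Since $r/\rho$ is a constant, $\int_{B(y,\rho)}\varphi_{D_\eta}\ge c(\eta)$.

**Step 3: a level across which $\gamma$ increases.** Apply (2.2) to $u(s)$ on $D_{1/8}$, with $\theta=1/2$ and $a\le G/8$. This gives $\gamma(m/2)\le G/2$, and hence $m<2\sigma\ell$. On the other hand,
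$$m\ge c\inf_{B(y,\rho)}u(\cdot,s)\ge c\ell/2.$$
These bounds and (3.3) prove (i). They also show that $\gamma(c_3\ell)\le G/2$.

Fix an integer $J\ge1$ with $\sigma^{1-J}\le c_3$. Then
$$\sum_{j=1}^J\big[\gamma(\sigma^{2-j}\ell)-\gamma(\sigma^{1-j}\ell)\big]\ge G/2 .$$
So we can fix $b=\sigma^{-j}\ell\in[cN,\ell/\sigma]$, independent of $(y,s)$, such that
$$\gamma(\sigma^2b)-\gamma(\sigma b)\ge c_4G,\qquad c_4=1/(2J).$$
On the set $W=\mathcal R\cap\{b<v<\sigma b\}$ we then have
$$\gamma(\kappa v)-\gamma(v)\ge c_4G.\tag{3.4}$$

**Step 4: $W$ has positive density in the recent past of each $(y,s)\in E$.** Take $D=D_\eta$ with $\eta=\delta c_4$, and assume $a\le\eta G$. At every time, (2.2) for $u$ with $\theta=1/\sigma$ gives
$$\gamma(m/\sigma)\le c_4G/2<\gamma(\sigma^2b).$$
Thus $m<\sigma^3b$. Since $u\ge\sigma^4v$, we get $\int_Dv\varphi_D<b/\sigma$. It follows that $|D\cap\{v\le b\}|\ge c|D|$ at every time.

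Let $I=(s-\rho^2,s-\rho^2/2)$ and $Q=D\times I\subset\mathcal R$. By (3.3),
$$v\ge(1-2\delta)\sigma b=(1+\sigma)b/2\quad\text{on }B(y,\rho)\times I.$$
We now use De Giorgi's intermediate-value argument. The function $\chi=\min\{(v-b)_+,(\sigma-1)b/2\}$ vanishes on a fixed fraction of $D$. At each time in $I$, Poincaré's inequality therefore gives
$$cb\rho^n\le\int_D\chi\le C\rho\int_{D\cap\{b<v<\sigma b\}}|\nabla v|.\tag{3.5}$$

Let $\xi$ be a cutoff equal to $1$ on $D$ and supported in $B(y',r+\rho)$, with $|\nabla\xi|\le2/\rho$. Multiply $v_t-\Delta v\ge-av$ by $(\sigma b-v)_+\xi^2$ and integrate over space and $I$. This gives the energy estimate
$$\iint_{Q\cap\{v<\sigma b\}}|\nabla v|^2\le Cb^2\rho^n .$$
Integrating (3.5) over $I$ and applying Cauchy–Schwarz, we find $|Q\cap W|\ge c\rho^{n+2}$.

Comparison with the Dirichlet heat kernel of $B(y',r+\rho)$, followed by scaling, gives $K(\tau,y,\cdot)\ge c\rho^{-n}$ on $D$ for $\rho^2/2\le\tau\le\rho^2$. Hence
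$$\int_0^hP_\tau\big[\mathbf 1_W(\cdot,s-\tau)\big](y)\,d\tau\ge ch\qquad\text{for all }(y,s)\in E.\tag{3.6}$$

**Step 5: conclusion.** Integrate (3.6) over $E$ with respect to $\Gamma$. By the semigroup property,
$$ch\,\Gamma(E)\le\int_0^h\!\!\int_{t/2+h}^tP_{t-s+\tau}\big[\mathbf 1_W(\cdot,s-\tau)\big](x)\,ds\,d\tau\le h\,\Gamma(W).$$
By (3.2), $\Gamma(W)\ge c/G$. Together with (3.4) and $v>b\ge cN$ on $W$, this proves (ii). ∎

## 4. Proof of Theorem A

**Proposition 3.** *Let $t_*,M_*>0$ and $M(t)=M_*(t_*/t)^\nu$. Suppose that $\gamma(M_*/4)\ge C_0(a+\omega)$ and*
$$\|P_{t/2}v(t/2)\|_\infty\le M(t)/4,\qquad0<t\le t_*.\tag{4.1}$$
*Then $v\le CM$ in $\Omega\times(0,t_*]$.*

*Proof.* **Step 1: amplifying the gap.** The function $X=\log\max(1,v/M)$ is bounded on $\Omega\times(0,t_*]$. We claim that, for a small constant $\alpha\in(0,1]$,
$$u\ge\kappa v\,e^{\alpha X}.\tag{4.2}$$

Suppose not. Then $\iota=\inf u/(\kappa ve^{\alpha X})$ lies in $(0,1)$. Choose $(x,t)$ where this quotient is less than $\min(1,(1+\alpha)\iota)$, and use the notation of Section 3 at this point. Since $u\ge\kappa v$, we have $X_0:=X(x,t)>0$. Thus $N=e^{X_0}M(t)>M_*$.

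Put $Y=X-X_0$ and $Y(*)=-X_0$. Duhamel's formula for $u$, with $\gamma(u)\ge\gamma(\kappa v)$, gives
$$(1+\alpha)\iota\kappa Ne^{\alpha X_0}\ge u(x,t)\ge\iota\kappa\Big[P_tv_0(x)+\int\gamma(\kappa v)\,v\,e^{\alpha X}d\Gamma\Big].$$
Therefore
$$1+\alpha\ge\int e^{\alpha Y}d\mu+\mathcal J,\qquad\mathcal J:=\frac1N\int\big(\gamma(\kappa v)-\gamma(v)\big)v\,e^{\alpha Y}d\Gamma\ge0.\tag{4.3}$$

By (3.1) and (4.1), $\mu(\mathcal R^c)\le e^{-X_0}/4$. Also $Y\ge-X_0$ everywhere. Since $M(s)\le2^\nu M(t)$ for $s>t/2$,
$$Y\ge\log(v/N)-\nu\quad\text{on }\mathcal R.\tag{4.4}$$
Using the second part of (3.1), we obtain
$$\int Y_-\,d\mu\le\tfrac14X_0e^{-X_0}+\nu+\int_0^\infty e^{-r}dr\le\nu+2 .$$
Inserting $e^{\alpha Y}\ge1+\alpha Y$ into (4.3) now yields
$$\int Y_+\,d\mu\le A,\qquad\mathcal J\le\alpha A.\tag{4.5}$$

On $\mathcal R\cap\{v\ge L_0N\}$ we have $Y\ge4A$, so this set has $\mu$-measure at most $1/4$. The sets $\mathcal R^c$ and $\{v<N/4\}$ also have measure at most $1/4$ each. Hence $\mu(S)\ge1/4$.

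Lemma 2(ii) and (4.4) give $\mathcal J\ge c_5$, with $c_5$ independent of $\alpha\in(0,1]$. This contradicts (4.5) if $\alpha<c_5/A$, and proves (4.2).

**Step 2: the bound.** Let $\Theta=\sup v/M<\infty$, and assume $\Theta>2$. Choose $(x,t)$ with $N=v(x,t)>\Theta M(t)/2$. On $\mathcal R$ we have $v<2^{\nu+1}N<L_0N$. So (3.1) and (4.1) give $\mu(S)\ge1/2$. At the point provided by Lemma 2(i), (4.2) yields
$$CN\ge u\ge\frac N8\big(2^{-\nu-4}\Theta\big)^\alpha .$$
Hence $\Theta\le C$. ∎

**Proof of A(a).** Fix $t_*>0$. Let $H>0$ satisfy
$$\gamma(H)>C_1(a+1/t_*),\tag{4.6}$$
where $C_1\ge C_0$ is large. Apply (2.2) to $v$ on balls of radius $2\sqrt{t_*}$, with $\theta=1/2$. It shows that the mean of $v(s)$ on every ball of radius $\sqrt{t_*}$ is at most $CH$. Hence $e^{t_*\Delta}v(s)\le CH$ for all $s$.

For $t\le t_*$ the kernels satisfy $P_{t/2}\le(2t_*/t)^{n/2}e^{t_*\Delta}$. So Proposition 3 applies with $M_*=C_2H$ and gives $\|v(t_*)\|_\infty\le C_3H$. Therefore $H=\|v(t_*)\|_\infty/(2C_3)$ cannot satisfy (4.6). Since $g\le\gamma$, this proves (a).

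**Proof of A(b).** By (H), $g(s)\to\infty$ as $s\to\infty$. So Lemma 1 gives $\int_\Omega v(s)\varphi_\Omega\le C(f,\Omega)$. We use the smoothing estimate of [FSW],
$$\|e^{\tau\Delta}\phi\|_\infty\le C\tau^{-\nu}\int_\Omega|\phi|\varphi_\Omega .$$
It shows that Proposition 3 applies with $t_*=1$ and $M_*=M_*(\Omega,f,\kappa)$. This proves (b) for $t\le1$. For $t>1$, apply this case to the datum $v(t-1)$, noting that $\kappa v(t-1)\le u(t-1)$ is global.

**Proof of A(c).** Boundedness follows from (a), (b) and local existence. If $\Omega=\mathbb R^n$ and $f>0$ on $(0,\infty)$, then $a=0$ and (a) gives decay.

Now let $g$ be strictly increasing, and put $\lambda_{\mathbb R^n}=0$. The case $g(0)\ge\lambda_\Omega$ has just been treated for $\mathbb R^n$. It is excluded by Lemma 1 for bounded $\Omega$. So we may fix $\beta$ with $g(0)<\beta<\lambda_\Omega$.

Let $\kappa'=\sqrt\kappa$ and $w_0=\kappa'v_0$. Then $w$ is strictly global, hence bounded, and $w\ge\kappa'v$. For $k>0$, the function $Z=v^{k+1}w^{-k}\le v$ is convex in $(v,w)$. Therefore
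$$Z_t-\Delta Z\le\big[g(v)-k\big(g(\kappa'v)-g(v)\big)\big]Z.\tag{4.7}$$
For large $k$ the bracket is at most $\beta$ on the range of $v$. Hence $v^{k+1}\le w^ke^{\beta t}e^{t\Delta}v_0$, which tends to $0$ uniformly. ∎

## 5. Proofs of Theorems B and C

From now on constants may depend on the solutions.

**Lemma 4.** *Let $\Lambda(u_0)\ge1$, and suppose $u(t_2)\ge\kappa v(t_1)$ for some $t_1<T(v_0)$ and $t_2<T(u_0)$. If $\kappa>1$, then $\Lambda(v_0)>1$. If $\kappa=1$, then $\Lambda(v_0)\ge1$.*

*Proof.* Let $u^\lambda,v^\lambda$ be the solutions with data $\lambda u_0,\lambda v_0$. By (2.1), for $\lambda$ near $1$ we have $|u^\lambda-u|\le C|\lambda-1|u$ on $[0,t_2]$. The same holds for $v$ on $[0,t_1]$.

If $\kappa>1$, it follows that $v^{\lambda'}(t_1)\le u^\lambda(t_2)$ for some $\lambda<1<\lambda'$. So $v^{\lambda'}$ is global. If $\kappa=1$, apply the first case to $v^\lambda\le\lambda v$ for each $\lambda<1$. ∎

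**Lemma 5.** *Let $\Lambda(u_0)\ge1$, $v_0\le u_0$ and $v_0\not\equiv u_0$. If $\Omega$ is bounded, or if $u_0$ has compact support, then $\Lambda(v_0)>1$.*

*Proof.* Fix $t_1>0$ with $3t_1<T(u_0)$. If $\Omega$ is bounded, Hopf's lemma gives $u(t_1)\ge\kappa v(t_1)$ for some $\kappa>1$, and Lemma 4 applies.

Let $\Omega=\mathbb R^n$. We claim that, for some $R_0$,
$$u_t\ge u\quad\text{for }|x|\ge R_0,\ \ t_1\le t\le2t_1.\tag{5.1}$$
Take any sequence with $|x_k|\to\infty$, $x_k/|x_k|\to\mathbf e$ and $\tau_k\to\tau\in[t_1,2t_1]$. Let $\bar u=e^{t\Delta}u_0$. The formula for the Gaussian kernel and the compact support of $u_0$ give
$$\frac{\bar u(x_k+y/|x_k|,\ \tau_k+s/|x_k|^2)}{\bar u(x_k,\tau_k)}\longrightarrow\mathcal E(y,s)=\exp\Big(-\frac{\mathbf e\cdot y}{2\tau}+\frac s{4\tau^2}\Big),$$
locally uniformly in $\mathbb R^{n+1}$.

Let $U_k$ be the same quotient with $u$ in the numerator. By (2.1), the $U_k$ are locally bounded. They solve heat equations whose nonlinearities vanish at $0$ and have Lipschitz constants $O(|x_k|^{-2})$. By interior $L^q$ and Schauder estimates, a subsequence converges in $C^{2,1}_{\rm loc}$ to a caloric function $U$ with $C^{-1}\mathcal E\le U\le C\mathcal E$.

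The quotient $U/\mathcal E$ is a bounded entire solution of a heat equation with constant drift, so it is constant. Hence $u_t/(|x_k|^2u)\to1/(4\tau^2)$ at $(x_k,\tau_k)$ along the subsequence. This proves (5.1).

For small $\eta>0$, (5.1) gives $u(t_1+\eta)\ge e^\eta v(t_1)$ when $|x|\ge R_0$. The same inequality holds for $|x|\le R_0$, because $u(t_1)>v(t_1)$ on this compact set. Now apply Lemma 4. ∎

**Proof of B(i) and B(ii).** Subthresholds are strictly global by Lemma 5. Suppose some $w_0\ge u_0^*$ with $w_0\not\equiv u_0^*$ were global. In case (ii), replace it by $w_0\mathbf 1_{|x|\le R}$ with $R$ large. Lemma 5 then gives $\Lambda(u_0^*)>1$, a contradiction. ∎

For the rest of this section, $\Omega=\mathbb R^n$, $f$ is convex, and $e_0(x)=e^{-|x|}$. By Jensen's inequality, convex combinations of solutions and averages of translates of a solution are supersolutions. We use two consequences.

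- The set $\{\Lambda\ge1\}$ is convex. Convexity of this kind also underlies the duality criterion of Baras and Pierre [BP].
- If some $u_0\not\equiv0$ is global, then $c_*e_0$ is global for some $c_*>0$, because $e_0*u_0\ge ce_0$.

**Lemma 6.** *Let $\zeta\in L^\infty$ with $\zeta\ge e_0$. Suppose that $\Lambda(u_0)\ge1$ and $\Lambda(u_0\mathbf 1_{|x|>R}+\delta\zeta)\ge1$ for some $R,\delta>0$.*

*(a) If $v_0\le u_0$ and $v_0\not\equiv u_0$, then $\Lambda(v_0+\varepsilon\zeta)\ge1$ for some $\varepsilon>0$.*

*(b) If some $w_0\ge u_0$ with $w_0\not\equiv u_0$ is global, then $\Lambda(u_0+\varepsilon\zeta)\ge1$ for some $\varepsilon>0$.*

*Proof.* (a) For $\eta\in(0,1)$ put
$$\tilde u_0=(1-\eta)u_0+\eta\big(u_0\mathbf 1_{|x|>R}+\delta\zeta\big),\qquad\tilde v_0=v_0+\tfrac12\eta\delta\zeta .$$
By convexity, $\Lambda(\tilde u_0)\ge1$. By (2.1), there are $t_1>0$ and $C$, independent of $\eta$, such that
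$$(\tilde u-\tilde v)(t_1)\ge C^{-1}e^{t_1\Delta}(u_0-v_0)+\eta\Big[C^{-1}e_0-Ce^{t_1\Delta}\mathbf 1_{|x|\le R}\Big].$$
The bracket is positive outside a fixed ball, since its last term has Gaussian decay. On that ball, the first term has a positive lower bound. So $\tilde u(t_1)\ge\tilde v(t_1)$ for small $\eta$, and Lemma 4 gives $\Lambda(\tilde v_0)\ge1$.

(b) For large $R'\ge R$, the datum $u_0+(w_0-u_0)\mathbf 1_{|x|\le R'}$ differs from $u_0$ and satisfies the hypotheses with radius $R'$. Apply (a) to it, with $u_0$ as the smaller datum. ∎

**Proof of B(iii).** By (T), $\kappa u_0^*\mathbf 1_{|x|>R}$ is global for some $\kappa>1$. A convex combination with $c_*e_0$ gives a global datum $\kappa'u_0^*\mathbf 1_{|x|>R}+c'e_0$, with $\kappa'>1$ and $c'>0$. For small $\delta$ it dominates $u_0^*\mathbf 1_{|x|>R}+\delta\zeta$, where $\zeta=u_0^*+e_0$.

Lemma 6(a) now shows that subthresholds are strictly global. Since $\Lambda(u_0^*)=1$, Lemma 6(b) shows that all larger data blow up.

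It remains to verify (T) when $u_0^*\in L^1$. Let $w_0=2u_0^*\mathbf 1_{|x|>R}$. By (2.1), $w(t_1)\le Ce_0*w_0$, with $t_1$ and $C$ independent of $R$. For large $R$ we have $C\|w_0\|_1\le c_*$. Then $w(t_1)$ lies below an average of translates of $c_*e_0$, so $w$ is global. ∎

**Proof of Theorem C.** We use the following form of [QS, Theorem 2(i)]:
$$\Lambda\big(v_0+\varepsilon f(v_0)\big)\ge1\ \Longrightarrow\ v\text{ is global and bounded}.\tag{5.2}$$
Here is a short proof by the concave truncation of [BCMR]. Let $\Psi(s)=y(\tau)$, where $y'=-f(y)$ and $y(0)=s$. Then $\Psi$ is bounded and concave, $\Psi'f=f\circ\Psi$, and $\Psi(s)\ge s-\tau f(s)$. So $\Psi$ maps solutions to supersolutions. For small $\tau$ we have $\Psi(s+\varepsilon f(s))\ge s$ on $[0,\|v_0\|_\infty]$. For $\lambda<1$ the datum $\lambda v_0+\varepsilon f(\lambda v_0)$ is global, and therefore $v^\lambda\le\sup\Psi$. Letting $\lambda\to1$ proves (5.2).

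Apply Lemma 6 with $\zeta=f(u_0^*)+e_0$. Since $f$ is nondecreasing, part (a) and (5.2) show that subthresholds are global and bounded.

If a larger datum were global, part (b) would give $\Lambda(u_0^*+\varepsilon f(u_0^*))\ge1$. For small $\varepsilon'$, the datum $v_0=u_0^*+\varepsilon'f(u_0^*)$ satisfies $v_0+\varepsilon'f(v_0)\le u_0^*+\varepsilon f(u_0^*)$. It would then be global by (5.2), which is impossible for an $\varepsilon f$-threshold.

Finally, let $u^*$ be an $\varepsilon f$-threshold satisfying (R). The definition forces $f(u_0^*)\not\equiv0$. Write $u_0^*=k_\infty+U_0$, where $k_\infty$ is the limit of $u_0^*$ at infinity. Then $f(k_\infty)=0$, $U_0\not\equiv0$ and $\zeta\in L^1$.

Put $W_0=U_0\mathbf 1_{|x|>R}+\delta\zeta$ and $k_0=\|U_0\|_\infty/2$. Choose $R$, and then $\delta$, so that
$$W_0\le k_0,\qquad\delta\|\zeta\|_1\le\int_{|x|\le R}(U_0-k_0)_+ .$$
Then $\int(W_0-k)_+\le\int(U_0-k)_+$ for all $k>0$. This is the Hardy–Littlewood–Pólya relation $W_0\prec U_0$.

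We conclude by the classical symmetrization comparison (cf. [B]). When the dominating functions are radially nonincreasing, $\prec$ is preserved by sums and time integrals. It is also preserved by convex nondecreasing maps vanishing at $0$, and by $e^{t\Delta}$ (Riesz's rearrangement inequality).

For $\lambda<1$, the relation therefore holds between the Picard iterates with data $\lambda W_0$ and $\lambda U_0$ for the nonlinearity $f(\lambda k_\infty+\cdot)$. In particular their sup norms are ordered. Since $\lambda u_0^*$ is global, so is $\lambda(k_\infty+W_0)$. This gives (Tf). ∎

## 6. Proof of Corollary D

We use Weissler's theorem [W] that data with small $L^{q_c}$ norm are global.

**(a)** Condition (T) follows from that theorem, or from the defining property of $L^*$. Theorems B(iii) and A(a) give the first two assertions.

In (4.7), the bracket is nonpositive once $k(\kappa'^{\,p-1}-1)\ge1$. Applying A(a) to $w$, we get
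$$v^{k+1}\le w^ke^{t\Delta}v_0\le Ct^{-k/(p-1)-n/(2q)} .$$
Since $n/(2q)>1/(p-1)$ and $v$ is bounded, $\int_0^\infty\|v(t)\|_\infty^{p-1}dt<\infty$. Linear comparison gives $v\le Ce^{t\Delta}v_0$.

**(b)** If $(n-2)p\ge n$, then $p\le q_c$. So $L^p\cap L^\infty\subset L^{q_c}$, and (a) applies.

Let $(n-2)p<n$. We build a counterexample from widely separated bumps.

First, *if $v_0,w_0$ are compactly supported and strictly global, then so is $v_0+w_0(\cdot-\xi)$ for large $|\xi|$.* To see this, choose $\kappa>1$ such that $\kappa v_0$ and $\kappa w_0$ are strictly global, and call their solutions $\tilde v,\tilde w$. By the linear bound just proved, their $L^{q_c}$ norms are as small as we wish at some time $t_1$.

On $[0,t_1]$ both solutions are $O(e^{-|x|})$. Hence $\tilde v+\tilde w(\cdot-\xi)$ solves the equation up to an error that tends to $0$ in $L^\infty(0,t_1;L^1\cap L^\infty)$ as $|\xi|\to\infty$. By Gronwall's lemma, for large $|\xi|$ the true solution with the same datum exists up to $t_1$ and is small in $L^{q_c}$ at that time. It is therefore global, which proves the claim.

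Now fix $\phi\in C_c(\mathbb R^n)$ with $\phi\ge0$ and $\Lambda(\phi)=1$. By Lemma 5, $\Lambda(\phi+k^{-1}4^{-k}\phi^p)<1$ for each $k\ge1$. Choose $\theta_k<1$ so that $\theta_k^p(\phi+k^{-1}4^{-k}\phi^p)$ blows up, and put
$$\phi_k(x)=\theta_k\,2^{-2k/(p-1)}\phi\big(2^{-k}(x-\xi_k)\big).$$
By scaling, $\phi_k$ is strictly global, while $\phi_k+\varepsilon\phi_k^p$ blows up whenever $\varepsilon\ge1/k$.

Choose the $\xi_k$ inductively, so that the supports are disjoint and all partial sums of $\sum\phi_k$ are strictly global. The series converges uniformly. The solutions starting from the partial sums obey the universal bound of [Q2] recalled in Section 1. Hence $\sum_{k\ge1}\phi_k$ is global.

Let $u_0^*=\sum_{k\ge2}\phi_k$. It is global, and $u_0^*+\varepsilon(u_0^*)^p$ blows up for every $\varepsilon>0$. So $u^*$ is an $\varepsilon f$-threshold. Since $(n-2)p<n$,
$$\int(u_0^*)^p\le C\sum_k2^{k(n-2p/(p-1))}<\infty .$$
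But $u_0^*+\phi_1$ is global, so $u^*$ is not a threshold. ∎
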